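\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Fermions in the unified model of loop quantum gravity and matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple fermions to the Chakraborty--Peld\'an unified model of gravity and Yang--Mills fields, for an arbitrary compact gauge group, keeping the constraints first class. The Pauli matrices are replaced by elements of the Clifford algebra of the Lie algebra, and no new bosonic fields are needed. We prove that the resulting multiplet is the smallest possible: for a group of dimension $n$, any first order coupling that is regular for all non-degenerate triads requires a multiple of $2^{\lfloor (n-1)/2\rfloor}$ components. Near the triads of general relativity the restriction disappears, and any multiplet of spin $1/2$ fields can be coupled. In both cases the Euclidean Hamiltonian constraint becomes a well defined operator, anomaly-free in the sense of Thiemann. This extends the bosonic result of Gambini, Olson and Pullin. The classical coupling also carries over to regular pure connection unified models.
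\end{abstract}

\maketitle

\section{Introduction}

Loop quantum gravity describes the gravitational field with the variables of a gauge theory. This invites one to unify gravity with the other interactions by enlarging the gauge group, and the model of Chakraborty and Peld\'an \cite{ChaPe} does so directly in the canonical theory. Let $G$ be a compact connected group with Lie algebra $\mathfrak g$ of dimension $n\ge 3$. A dot denotes an invariant inner product, and $I,J,\ldots$ are orthonormal indices. The variables are a connection $A_a^I$ and its conjugate momentum $E^a_I$ on an oriented three-manifold. We call $E^a$ the triad, and say that it is non-degenerate if $E^1,E^2,E^3$ are linearly independent in $\mathfrak g$. It then defines a metric, a co-triad and an internal epsilon tensor,
\begin{equation}
q\,q^{ab}=E^a\cdot E^b,\qquad
e_a=\frac{q_{ab}E^b}{\sqrt q},\qquad
\epsilon_{IJK}(E)=\frac{\eta_{abc}E^a_IE^b_JE^c_K}{q}.
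\end{equation}
Here $q=\det q_{ab}$ and $\eta$ is the Levi--Civita density, so that $e_a\cdot e_b=q_{ab}$. With $B^a=\frac12\eta^{abc}F_{bc}$, the constraints of the Euclidean model are
\begin{eqnarray}
D_aE^a&=&0,\label{g0}\\
F_{ab}\cdot E^b&=&0,\\
H_0\equiv\frac{\epsilon^{IJK}(E)E^a_IE^b_JF_{abK}}{2\sqrt q}+\lambda\sqrt q
=e_a\cdot B^a+\lambda\sqrt q&=&0.\label{h0}
\end{eqnarray}
They are first class. For $SU(2)$ they are the constraints of general relativity. For $SU(2)\times G_{\rm YM}$ they also describe weak Yang--Mills fields on a de Sitter background. Gambini, Olson and Pullin \cite{GOP} showed that Thiemann's methods \cite{Th} turn $H_0$ into an anomaly-free operator on the spin networks of $G$.

The model has lacked fermions from the start. The usual coupling \cite{ART} contracts the triad with Pauli matrices, and its consistency rests on identities that the generators of a larger group do not satisfy. Chakraborty and Peld\'an reported that they could not find a spinor coupling with a closed algebra. The problem was left open in \cite{GOP}, where supersymmetry was suggested as a way out.

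Covariant unified models of the same kind were later built from two-forms, or from the connection alone \cite{Sm,ToKr}, and they inherited the difficulty. The review \cite{KrPe} lists it among their open problems, the known coupling of spinors to two-forms \cite{CDJM} being one for general relativity. It has been proposed that fermions could arise as the ends of non-local edges \cite{Sm}, or as spinor-valued one-forms, which were studied in flat space in \cite{ToKr2}. Models that have an independent frame field do not face the problem, see for instance \cite{NePe,AHS}. We are not aware of a first class coupling to (\ref{g0})--(\ref{h0}) for a general group.

The purpose of this paper is to construct one. The Pauli matrices play two roles in general relativity: they generate the gauge group, and they generate a Clifford algebra. For a larger group these roles have to be given to different matrices. Once this is done the constraint algebra closes. We then prove that the multiplet obtained in this way has the least possible size, show how smaller multiplets can be coupled in the broken phase, and quantize the Hamiltonian constraint. At the end we treat the pure connection models.

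\section{Making the constraint algebra close with fermions}
\label{close}

Let $\psi$ be an anticommuting scalar in a unitary representation $R$ of $G$, of dimension $d$ and with anti-Hermitian generators $T_I$. We replace $G$ by a finite cover when necessary. The momentum $\pi$ is a density in the dual representation and, as usual in the Euclidean theory, is independent of $\psi$. Derivatives with respect to $\psi$ act from the right and those with respect to $\pi$ from the left. With $D_a\psi=\partial_a\psi+A_a^IT_I\psi$, the Gauss and vector constraints become
\begin{equation}
D_aE^a_I+\pi T_I\psi=0,\qquad C_a\equiv F_{ab}\cdot E^b+\pi D_a\psi=0.
\end{equation}
For the Hamiltonian constraint we try
\begin{equation}
H=e_a\cdot B^a+\lambda\sqrt q+\pi\,\Sigma^a(E)\,D_a\psi+U(E,\psi,\pi).\label{ham}
\end{equation}
The $d\times d$ matrices $\Sigma^a$ are smooth functions of the triad at the same point. They are gauge covariant and transform as a vector under orientation preserving changes of coordinates. The term $U$ is a gauge invariant density without derivatives. Covariance takes care of all brackets that involve the Gauss or vector constraints, so we only have to compute the bracket of $H(N)=\int d^3x\,NH$ with $H(M)$.

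Write $Q=(A_c,\psi)$ and $P=(E^c,\pi)$. The density $H$ contains first derivatives of $Q$ and no derivatives of $P$. Terms proportional to $NM$ cancel by antisymmetry, and what remains is
\begin{equation}
\{H(N),H(M)\}=\int d^3x\;\omega_b\,
\frac{\partial H}{\partial(\partial_bQ)}\,\frac{\partial H}{\partial P},
\qquad \omega_b=N\partial_bM-M\partial_bN.\label{general}
\end{equation}
The pair $(A,E)$ contributes $\omega_bX^bH$, where $X^b=\eta^{abc}e_a\cdot\partial/\partial E^c$. In terms of the volume tensor $\varepsilon^{abc}=\eta^{abc}/\sqrt q$,
\begin{equation}
X^bE^c=\varepsilon^{bc}{}_d\,E^d .
\end{equation}
This is an infinitesimal rotation of the spatial index. Hence $X^b$ acts on any tensor built pointwise from $E$ by rotating its free spatial indices,
\begin{equation}
X^bq_{ac}=0,\qquad X^bU=0,\qquad X^be_c=\varepsilon^b{}_c{}^d\,e_d,\qquad
X^b\Sigma^a=\varepsilon^{ba}{}_c\,\Sigma^c.\label{rot}
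\end{equation}
Since $F_{ad}=\eta_{adc}B^c$, we have $X^b(e_c\cdot B^c)=q^{ba}\eta_{acd}E^d\cdot B^c=-q^{ba}F_{ad}\cdot E^d$. The pair $(\psi,\pi)$ contributes $\omega_b\,\pi\Sigma^b\,\partial H/\partial\pi$. Adding the two,
\begin{equation}
\{H(N),H(M)\}=\int d^3x\;\omega_b\left[-q^{ba}C_a
+\pi\left(q^{ba}+\Sigma^b\Sigma^a+\varepsilon^{ba}{}_c\Sigma^c\right)D_a\psi
+\pi\Sigma^b\frac{\partial U}{\partial\pi}\right].\label{bracket}
\end{equation}
For $U=0$ we therefore recover the Euclidean algebra of hypersurface deformations provided
\begin{equation}
\Sigma^a\Sigma^b=-q^{ab}-\varepsilon^{ab}{}_c\,\Sigma^c.\label{quat}
\end{equation}

This condition is also necessary if the bracket is to be a local combination of the constraints and their derivatives. To see it, take coordinates with $q_{ab}=\delta_{ab}$ at a point. The Gauss law can be solved for $\partial_3E^3$, and the other four constraints for
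\begin{equation}
E^3\cdot\partial_3A_1,\qquad E^3\cdot\partial_3A_2,\qquad
E^1\cdot\partial_3A_1+E^2\cdot\partial_3A_2,\qquad
E^2\cdot\partial_3A_1-E^1\cdot\partial_3A_2.\label{solve}
\end{equation}
One can thus build the Taylor series of a solution with any non-degenerate triad at the point and any Taylor series for $\psi$ and $\pi$. A leftover term bilinear in the fermions vanishes weakly only if its coefficient does.

Equation (\ref{quat}) says that in an oriented orthonormal frame the components of $\Sigma^a$ obey
\begin{equation}
s_is_j=-\delta_{ij}-\varepsilon_{ijk}s_k.\label{triple}
\end{equation}
We call such matrices a quaternion triple; an example is $s_j=i\sigma_j$. The obvious guess $\Sigma^a\propto E^a_IT_I/\sqrt q$ would need the square of every generator to be a multiple of the identity, which already fails for the triplet of $SU(3)$. But nothing in (\ref{bracket}) asks that $\Sigma^a$ be made of generators.

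Consider instead the Clifford algebra of $\mathfrak g$,
\begin{equation}
\gamma_I\gamma_J+\gamma_J\gamma_I=2\delta_{IJ}.
\end{equation}
Let $S$ be an irreducible module of its even part, that is, the spinors of $Spin(n)$ for odd $n$ and the half-spinors for even $n$. Its dimension is
\begin{equation}
\dim S=2^\ell,\qquad \ell=\lfloor (n-1)/2\rfloor .
\end{equation}
It is a classical fact \cite{Ko} that $T_K=-\frac14f_{KIJ}\gamma^I\gamma^J$, with $f_{KIJ}$ the structure constants, represents $\mathfrak g$ on $S$ and makes $\gamma_I$ an invariant tensor. We take $R=S\otimes R'$, with $R'$ any representation, and set
\begin{equation}
\Sigma^a=\frac{E^a_I\,\epsilon^{IJK}(E)\,\gamma_J\gamma_K}{2\sqrt q}
=\frac12\,\varepsilon^{abc}\,e_b^Ie_c^J\,\gamma_I\gamma_J.\label{sigma}
\end{equation}
This has the required covariance. In coordinates with $q_{ab}=\delta_{ab}$ the three matrices $\gamma_{(a)}=e_a^I\gamma_I$ anticommute and square to one, and $\Sigma^1=\gamma_{(2)}\gamma_{(3)}$ and cyclically. Then $(\Sigma^1)^2=-1$ and $\Sigma^1\Sigma^2=-\Sigma^2\Sigma^1=\gamma_{(2)}\gamma_{(1)}=-\Sigma^3$, which is (\ref{quat}). We conclude that {\em for every $G$ and every $R'$, the coupling (\ref{sigma}) gives first class constraints on all non-degenerate triads, with}
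\begin{equation}
\{H(N),H(M)\}=-\int d^3x\;q^{ab}(N\partial_aM-M\partial_aN)\,C_b .\label{dirac}
\end{equation}

Contracting gamma matrices with a rectangular frame is familiar from models with an orthogonal gauge group \cite{NePe}. Here the frame is the electric field itself, and only the subgroup $G$ of $Spin(n)$ is gauged. For $SU(2)$ and a positively oriented triad, (\ref{sigma}) is the usual $iE^a_j\sigma_j/\sqrt q$. The calculation is algebraic, so it also holds for the complex variables that are used in \cite{ChaPe} for Lorentzian signature.

Masses are easily added. Take a second multiplet $\chi$ in the dual representation, with momentum $\varpi$. Couple it through the matrices $-(\Sigma^a)^T$, which again satisfy (\ref{quat}), and let
\begin{equation}
U=m\left(\sqrt q\,\chi_A\psi^A+\frac{\pi_A\varpi^A}{\sqrt q}\right).\label{mass}
\end{equation}
The last term of (\ref{bracket}) is the variation of $U$ under $\delta\pi=\pi\Sigma^b$, $\delta\varpi=-\Sigma^b\varpi$, and it vanishes.

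\section{The size of the multiplet}
\label{size}

The dimension of $S$ grows exponentially with that of the group, and one may wonder if a better ansatz would do with fewer fields. To settle this we allow a general first order kinetic term,
\begin{equation}
H(N)=H_0(N)+\int d^3x\;\pi L_N\psi+\ldots,\qquad
L_N=N\Sigma^a(E)D_a+(\partial_aN)Y^a+NZ.\label{ansatz}
\end{equation}
The matrices $\Sigma^a$ are covariant as before, and are assumed smooth on all non-degenerate triads. The matrices $Y^a$ and $Z$ are arbitrary local functions of the bosonic fields. This includes derivatives acting on $\pi$ or on $E$, and couplings to the curvature. The dots stand for mass terms and for terms of higher order in the fermions.

The part of $\{H(N),H(M)\}$ that is linear in both $\pi$ and $\psi$ is
\begin{equation}
\int d^3x\;\pi\left([L_N,L_M]+\delta_ML_N-\delta_NL_M\right)\psi,
\qquad \delta_M=\{\,\cdot\,,H_0(M)\}.
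\end{equation}
Second derivatives of $\psi$ cancel. To collect the first derivatives we use that $\delta_ME=(\partial_bM)X^bE$, up to terms proportional to $M$. The argument based on (\ref{solve}) then shows that closure requires, for each triad and some value of $Y^b$,
\begin{equation}
q^{ba}+\Sigma^b\Sigma^a+\varepsilon^{ba}{}_c\Sigma^c+[\Sigma^a,Y^b]=0 .
\end{equation}
Contract both indices with a unit covector $k_a$ and put $s=k_a\Sigma^a$. This gives $s^2+1=[k_bY^b,s]$. Multiply by the projector onto a generalized eigenspace of $s$ and take the trace. The right hand side drops out, so every eigenvalue of $s$ is $\pm i$.

This property alone restricts $R$, for a topological reason. The argument is an equivariant version of the one used for vector fields on spheres and for spaces of invertible matrices \cite{ALP}. Let $\mathbb T$ be a maximal torus, of dimension $r$, and let $u$ be a unit vector in its Lie algebra $\mathfrak t$. Put $\ell_0=\lfloor(r-1)/2\rfloor$. Let $W\subset\mathfrak g$ be the sum of all the root planes and of a $2\ell_0$ dimensional subspace of $\mathfrak t$ orthogonal to $u$. We make $W$ into a complex vector space on which $\mathbb T$ acts unitarily, with weights the positive roots $\alpha$ and $\ell_0$ zeros. Its complex dimension is $\ell_0+(n-r)/2=\ell$.

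To each unit vector $w\in W$ we associate the triad
\begin{equation}
(E^1,E^2,E^3)=(w,\,iw,\,u),
\end{equation}
where $i$ is the complex structure of $W$. It has $q_{ab}=\delta_{ab}$. Let $s(w)$ be the value of $\Sigma^1$ on this triad. Changing $w$ into $-w$ amounts to a half turn of the coordinates about the third axis, and therefore $s(-w)=-s(w)$. Define, on $W\oplus\mathbb R$,
\begin{equation}
\Phi(w,x)=x+|w|\,s(w/|w|),\qquad \Phi(0,x)=x .
\end{equation}
This matrix function is continuous, odd and covariant under $\mathbb T$. Its eigenvalues are $x\pm i|w|$, so it is invertible away from the origin.

Let $\mathbb Z_2$ act on $W\oplus\mathbb R$ by a change of sign, and let $\zeta$ be its non-trivial character. Then $\Phi$ is an equivariant map between the trivial bundles with fibers $R$ and $R\otimes\zeta$. It defines a class in the compactly supported $K$-theory $K_{\mathbb T\times\mathbb Z_2}(W\oplus\mathbb R)$, whose restriction to the origin is the character $(1-\zeta)\,{\rm ch}\,R$.

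We now use the equivariant Thom isomorphism \cite{Se}. It states that if $V$ is an equivariant complex vector bundle over a locally compact space $X$, for a compact group, then every class on $V$ is the product of a class on $X$ and the Thom class. On the zero section the Thom class restricts to $\sum_k(-1)^k\Lambda^kV$. We apply this with $X=\mathbb R$ and fiber $W$, and restrict to the origin,
\begin{equation}
(1-\zeta)\,{\rm ch}\,R=(a+b\,\zeta)\,(1-\zeta)^{\ell_0}\prod_{\alpha>0}(1-\zeta e^\alpha).
\end{equation}
Here $a$ and $b$ are integer combinations of characters of $\mathbb T$, and $a+b\zeta$ is the value at the origin of a compactly supported class on $\mathbb R$. If we forget the $\mathbb Z_2$ action, the origin can be moved out of the support, since $\mathbb T$ acts trivially on $\mathbb R$. Hence $a+b=0$. Setting $\zeta=-1$ we get
\begin{equation}
{\rm ch}\,R=a\;2^{\ell_0}\prod_{\alpha>0}(1+e^\alpha).\label{char}
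\end{equation}

The weights of the spinor representation give ${\rm ch}\,S=2^{\ell_0}\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$. So (\ref{char}) says that ${\rm ch}\,S$ divides ${\rm ch}\,R$. The quotient is invariant under the Weyl group, and is therefore a difference of two characters of $G$. We have shown that {\em if a coupling of the form (\ref{ansatz}) is first class and regular for all non-degenerate triads, then}
\begin{equation}
R\oplus(S\otimes R_1)\cong S\otimes R_2
\end{equation}
{\em for some representations $R_1,R_2$. In particular $d$ is a multiple of $2^{\lfloor(n-1)/2\rfloor}$.} Every such multiple occurs in the previous section, so the bound is sharp.

For $U(2)$ the multiplet $S$ is a doublet and for $SU(3)$ it is the octet. The defining representation of $SU(N)$ is excluded for all $N\ge3$. The earlier difficulties were therefore not due to a poor choice of coupling alone.

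Equation (\ref{char}) also restricts the spins. Choose a gravitational subalgebra $su(2)\subset\mathfrak g$, with $[\tau_i,\tau_j]=\varepsilon_{ijk}\tau_k$ and $\tau_3\in\mathfrak t$. Restrict (\ref{char}) to the circle generated by $\tau_3$. The difference between the highest and lowest exponents is additive under products, so the highest spin in $R$ obeys $2j_{\max}\ge\sum_{\alpha>0}|\alpha(\tau_3)|$. The subalgebra contributes $1$ to this sum, and any other non-trivial $su(2)$ multiplet in $\mathfrak g$ increases it. If $\mathfrak g$ is simple and larger than $su(2)$ such a multiplet exists, and $R$ must contain spins above $1/2$.

\section{The broken phase}
\label{broken}

Realistic fermions can thus be coupled only on part of the phase space. We now show that this part can be taken to contain all triads close to those of general relativity. Fix the subalgebra $su(2)$, and normalize the inner product so that the $\tau_i$ are orthonormal. Let $R$ be any representation of $G$ that decomposes into doublets of $su(2)$. Examples are ${\bf 2}\otimes R'$ for $SU(2)\times G_{\rm YM}$, with $R'$ arbitrary and possibly chiral, and the defining representation of $SU(2N)\supset SU(2)\times SU(N)$.

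The idea is to replace the obvious guess by the quaternion triple nearest to it. The anti-Hermitian solutions of (\ref{triple}) form a single orbit under conjugation by $U(d)$. They are therefore a compact submanifold of the space of triples of anti-Hermitian matrices, which we equip with the trace inner product. The nearest point map $\Pi$ is well defined and smooth within some fixed distance of this submanifold. It commutes with conjugations and with $SO(3)$ rotations of the index, because both are isometries that preserve the submanifold.

Let $f^a_i$ be an oriented orthonormal frame for $q_{ab}$ and write $E^a=\sqrt q\,f^a_iu_i$. The $u_i$ are orthonormal in $\mathfrak g$. With $T(u)=u^IT_I$ we define
\begin{equation}
\Sigma^a=f^a_is_i,\qquad
(s_1,s_2,s_3)=\Pi\big(-2T(u_1),-2T(u_2),-2T(u_3)\big).\label{near}
\end{equation}
The two invariances of $\Pi$ make this independent of the frame and gauge covariant. It satisfies (\ref{quat}) by construction. For $u_j=\tau_j$ the argument of $\Pi$ is $i\sigma_j\otimes1$, which is already a quaternion triple. Hence {\em any multiplet of doublets can be coupled, with the algebra (\ref{dirac}), on an open gauge and diffeomorphism invariant region that contains all positively oriented $su(2)$ triads.} No restriction is placed on the connection.

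The coupling can be made explicit when $u_i=M_{ij}\tau_j+y_i$, with $y_i$ commuting with $su(2)$. The $y_i$ are then the Yang--Mills electric field in an orthonormal frame. Write the polar decomposition as $M=PO$, with $O$ orthogonal and $(P^2)_{ij}=\delta_{ij}-y_i\cdot y_j$. For $\det M>0$ and small $y$ one has
\begin{equation}
s_j=i\,O_{jk}\,\sigma_k\otimes 1.\label{polar}
\end{equation}
Indeed, the displacement $z_j=-2T(u_j)-s_j=(P-1)_{jk}s_k-2T(y_j)$ satisfies $\sum_j[s_j,z_j]=0$, which is the condition for it to be normal to the orbit. For $SU(2)\times G_{\rm YM}$ every triad is of this form. Formula (\ref{polar}), multiplied by the sign of $\det M$, then defines a covariant quaternion triple whenever $\det M\ne0$, so only a hypersurface of triads has to be removed.

Since $O=M+O(y^2)$, the fermionic term for $SU(2)\times G_{\rm YM}$ is
\begin{equation}
\frac{i}{\sqrt q}\,E^a_j\;\pi\,\sigma_j\left(\partial_a-\frac i2A_a^k\sigma_k+T(A_a^{\rm YM})\right)\psi+O(y^2).
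\end{equation}
This is the Euclidean form of the standard coupling \cite{ART}, with minimal coupling to the Yang--Mills field. The canonical transformation by which Yang--Mills theory is recovered in \cite{ChaPe} leaves the connection unchanged. The weak field limit of the model therefore contains ordinary charged Weyl fermions.

\section{The quantum Hamiltonian constraint}

Let $V=\int d^3x\sqrt q$. From $\delta\sqrt q=\frac12e_a\cdot\delta E^a$ one gets the identity $e_a=2\{A_a,V\}$ of \cite{GOP}. The Hamiltonian constraint with the coupling (\ref{sigma}) is then
\begin{equation}
H(N)=\int d^3x\,N\left[\eta^{abc}\left(\{A_a,V\}\cdot F_{bc}
+\frac{2}{\sqrt q}\{A^I_a,V\}\{A^J_b,V\}\,\pi\,\Gamma_{IJ}D_c\psi\right)+\lambda\sqrt q+U\right],\label{thiemann}
\end{equation}
with $\Gamma_{IJ}=\gamma_{[I}\gamma_{J]}$. The field dependent epsilon has disappeared. The fermionic term has the structure that Thiemann quantized for $SU(2)$ \cite{qsd5}, with the constant invariant tensor $\Gamma_{IJ}$ in the place of $i\varepsilon_{ijk}\sigma_k$.

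We use the fermionic states of \cite{MoRo}. They are polynomials in the matrix elements of the holonomies along the edges of a graph, and in the values of $\psi$ at its vertices. With $\hbar=1$, the momentum integrated over a small region around a vertex $v$ acts as $\hat\pi_A(v)=i\,\partial/\partial\psi^A(v)$.

Let us first make the volume explicit. Let $J^e_I$ be the Hermitian generators acting at $v$ on the holonomy of an outgoing edge $e$. The regularization of \cite{AsLe} applied to $\eta_{abc}E^a_IE^b_JE^c_K$ gives the first of the operators
\begin{equation}
\hat Q_{IJK}(v)=\frac18\sum_{e,e',e''}{\rm sgn}\det(\dot e,\dot e',\dot e'')\,J^e_IJ^{e'}_JJ^{e''}_K,\qquad
\hat V_v=\left(\frac16\,\hat Q_{IJK}\hat Q^{IJK}\right)^{1/4}.\label{vol}
\end{equation}
The second follows from $\epsilon_{IJK}\epsilon^{IJK}=6$. Only distinct edges contribute to $\hat Q$, and their generators commute. So each $\hat Q_{IJK}$ is a Hermitian matrix on the finite dimensional space with given representations on the edges. The root is thus taken of a non-negative, gauge invariant matrix. Edges with the trivial representation drop out, and $\hat V_v=0$ if the tangents at $v$ are coplanar. For $SU(2)$ this is the operator of \cite{AsLe}.

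Next take holonomies in a faithful unitary representation, and let $\langle\,\cdot\,\rangle^I$ be the components of the orthogonal projection of a matrix onto the complexified Lie algebra. For a short segment $s$ of an edge leaving $v$ we have $h_s\approx1+s^aA_a$. If $V_v$ is the volume of a small cell around $v$, the quantity $V_v^{p-1}s^ae_a^I$ is represented by
\begin{equation}
\hat e^{\,I}_p(s)=\frac{2i}{p}\left\langle h_s\,[h_s^{-1},\hat V_v^{\,p}]\right\rangle^I .
\end{equation}
Conjugation by $h_s$ shifts $J^e_I$ by a constant matrix. Hence $\hat e_p(s)$ is also a finite matrix acting at $v$. It does not change the graph and does not depend on the length of $s$.

We adapt the triangulation to the graph as in \cite{Th}. For each triple of edges at $v$ with independent tangents, choose short initial segments $s_1,s_2,s_3$, ordered positively, with end points $v_1,v_2,v_3$. Close each pair into a loop $\alpha_{jk}$ by an arc. Thiemann's prescription for the arcs does not involve the gauge group. It is diffeomorphism covariant and depends only on the germs of the edges at $v$. An arc meets the graph only at its ends, and arcs of different sizes are related by diffeomorphisms that preserve the graph.

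The cell around $v$ consists of eight tetrahedra and has coordinate volume $\frac43\det(s_1,s_2,s_3)$. In it we approximate $s_j^as_k^bF_{ab}$ by $\langle h_{\alpha_{jk}}-h^{-1}_{\alpha_{jk}}\rangle$, the derivative $s_k^aD_a\psi$ by $\Delta_k\psi=R(h_{s_k})\psi(v_k)-\psi(v)$, and $\pi/\sqrt q$ by $\pi(v)/V_v$. The factor $1/V_v$ is shared between the two co-triads. Averaging over the $n_v$ triples, the Riemann sum for (\ref{thiemann}) becomes $\hat H(N)=\sum_vN(v)\hat H_v$, with
\begin{eqnarray}
\hat H_v&=&\frac{2}{3n_v}\sum_{\rm triples}\varepsilon^{ijk}
\Big[\big\langle h_{\alpha_{jk}}-h^{-1}_{\alpha_{jk}}\big\rangle_I\;\hat e^{\,I}_1(s_i)
-(\Gamma_{IJ}\Delta_k\psi)^A\;\hat e^{\,I}_{1/2}(s_i)\,\hat e^{\,J}_{1/2}(s_j)\,\hat\pi_A(v)\Big]\nonumber\\
&&+\;\lambda\hat V_v+\hat U_v,\label{operator}
\end{eqnarray}
and $\hat H_v=0$ if $n_v=0$. Each multiplet has its own kinetic term. For the mass (\ref{mass}) we take $\hat U_v=m(\hat V_v\,\chi\psi+\hat V_v^{-1}\hat\pi\hat\varpi)$, where $\hat V_v^{-1}$ is set to zero on the kernel of $\hat V_v$, as in \cite{ALM}.

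No power of the regulator is left in (\ref{operator}). On any state it is a finite sum of products of finite matrices and multiplication operators, so it preserves the space of states. It is gauge invariant, since all indices are transported to $v$ and contracted with invariant tensors. The regulator only determines where an arc or a displaced fermion sits, and different sizes give diffeomorphic terms. If $\Psi$ is a diffeomorphism invariant linear functional and $\phi$ is a state, $\Psi(\hat H(N)\phi)$ is therefore independent of the regulator. This is the sense in which the limit exists in \cite{Th,GOP}.

Let us check that there is no anomaly. The operator $\hat H_v$ creates two kinds of vertices. The ends of an arc have coplanar tangents. A displaced fermion sits on an edge of the original graph, so the tangents there are collinear. A second Hamiltonian acts on neither, and so
\begin{equation}
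[\hat H(N),\hat H(M)]\,\phi=\frac12\sum_{v\ne v'}\big(N(v)M(v')-M(v)N(v')\big)\,[\hat H_v,\hat H_{v'}]\,\phi,
\end{equation}
where the sum runs over vertices of the original graph. For $v\neq v'$ the two operators act in disjoint neighborhoods, neither changes the germs of the edges at the other vertex, and both are even in the fermions. The two orderings can then differ, term by term, only in the sizes of the regulators. It follows that
\begin{equation}
\Psi\big([\hat H(N),\hat H(M)]\,\phi\big)=0\label{anomaly}
\end{equation}
for every diffeomorphism invariant $\Psi$, as (\ref{dirac}) requires.

The couplings of section \ref{broken} can be quantized in the same way. They have the form (\ref{thiemann}) with $\Gamma_{IJ}=\epsilon_{IJK}\,e^K_a\,\Sigma^a$. This is a spatial scalar, so it depends on the triad only through the oriented three-plane that it spans, that is, through $\epsilon_{IJK}$. Choose any compact gauge invariant part of its domain. Extend $\Gamma_{IJ}$ from there to a smooth function of compact support on $\Lambda^3\mathfrak g$, and make it covariant by averaging over $G$. With $\tilde\Gamma$ its Fourier transform, Weyl ordering \cite{An} gives
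\begin{equation}
\hat\Gamma_{IJ}=\int dk\;\tilde\Gamma_{IJ}(k)\,\exp\big(ik^{KLM}\hat\epsilon_{KLM}\big),\qquad
\hat\epsilon_{KLM}=\hat V_v^{-1}\hat Q_{KLM}\hat V_v^{-1}.
\end{equation}
The integral converges because the $\hat\epsilon_{KLM}$ are Hermitian matrices. The result is one more covariant finite matrix at $v$, which we place to the right of $\Delta_k\psi$. The proof of (\ref{anomaly}) is unchanged. The choice of extension is an additional quantization ambiguity, which the coupling (\ref{sigma}) does not have.

\section{Other unified models}

The classical construction does not depend on the particular form of $H_0$. When the two-form field can be eliminated, the models of \cite{Sm,ToKr} have a Lagrangian $f(F)$ that is a gauge invariant density built from the four dimensional curvature alone. We consider any real Lagrangian of this kind, near a curvature that is regular in two senses. The first is that the matrix $F^I\wedge F^J$ has three positive eigenvalues, the largest number that the wedge product allows. The second is that the Hessian of $f$ with respect to the velocities $v_a=F_{0a}$ has rank $3n-4$, so that the bosonic theory has only the expected constraints.

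Let $u_i$ be an orthonormal basis of the positive eigenspace. The two-forms $u_i\cdot F$ are self-dual for a unique conformal Riemannian metric \cite{Ur}. Orthonormalize them with the inverse square root of their matrix of wedge products, and raise an index. Up to a common positive factor, this gives three anticommuting complex structures ${\cal I}_i$ on covectors. We orient the basis $u_i$ so that ${\cal I}_1{\cal I}_2={\cal I}_3$. Let $s_i$ be the quaternion triple attached to this basis by (\ref{sigma}), or by (\ref{near}) where that is defined.

Following the idea of \cite{CDJM}, we trade the conjugate fermion for an algebraically constrained field. It is a vector density $j^\mu$ with values in the dual of $R$, and we take
\begin{equation}
{\cal L}=f(F)+j^\mu D_\mu\psi,\qquad j({\cal I}_ik)=j(k)\,s_i\quad\mbox{for all covectors }k.\label{cov}
\end{equation}
The condition is consistent because $s_2s_1=s_3$. Since $dx^0$ and the ${\cal I}_idx^0$ form a basis, it determines $j^a$ in terms of $F$ and an arbitrary $\pi=j^0$. Thus ${\cal L}=\pi D_0\psi+{\cal L}'(v,z)$ with $z=(F_{ab},D_a\psi,\pi)$. The momentum of the connection is $E^a=\partial{\cal L}'/\partial v_a$, and $A_0$ imposes the Gauss law.

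Covariance under $\partial_0\to c\,\partial_0+\xi^b\partial_b$, with $c>0$, gives
\begin{equation}
{\cal L}'(c\,v_a+\xi^bF_{ba},z)=c\,{\cal L}'(v,z)-\xi^b\pi D_b\psi .
\end{equation}
Differentiating, we find that $E^a\cdot v_a={\cal L}'$, that $C_b=0$, and that $E$ is constant along the orbits of these transformations. The orbits are four dimensional, because the contractions of a non-zero vector with the $u_i\cdot F$ are three independent covectors and cannot all be multiples of $dx^0$. By the rank assumption the map from the space of orbits to $E$ is an immersion, and the nilpotent fermionic terms cannot spoil this. So $(E,z)$ lies on a surface of codimension four.

Choose a smooth function $\bar v(E,z)$ that on this surface gives a velocity with momentum $E$, and put $H=E^a\cdot\bar v_a-{\cal L}'(\bar v,z)$. On the surface,
\begin{equation}
H=0,\qquad \frac{\partial H}{\partial E^a}=\bar v_a,\qquad
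\frac{\partial H}{\partial z}=-\frac{\partial{\cal L}'}{\partial z}.\label{leg}
\end{equation}
Since $\bar v_a$ and the $\partial C_b/\partial E^a=F_{ba}$ are independent, the surface is locally given by $H=C_b=0$.

It remains to use covariance under $\partial_b\to\partial_b+\theta_b\partial_0$. This leaves $v$ and $D_0\psi$ fixed, while $\delta F_{bc}=\theta_bv_c-\theta_cv_b$, $\delta D_b\psi=\theta_bD_0\psi$ and $\delta\pi=-\theta_bj^b$. In $\delta{\cal L}=0$ the terms with $D_0\psi$ cancel, and one is left with
\begin{equation}
\frac{\partial{\cal L}'}{\partial(\partial_bA_c)}\cdot v_c-j^b\,\frac{\partial{\cal L}'}{\partial\pi}=0 .
\end{equation}
By (\ref{leg}), and since $j^b=\partial{\cal L}'/\partial(\partial_b\psi)$, this says that the integrand of (\ref{general}) vanishes on the constraint surface. The surface is also invariant under gauge transformations and spatial diffeomorphisms. Hence {\em near any regular curvature the theory (\ref{cov}) has $n+4$ constraints, as the bosonic theory does, and they are first class.}

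\section{Summary}

We have coupled fermions to the Chakraborty--Peld\'an model for every compact gauge group, without supersymmetry and without new bosonic fields or constraints. On the whole non-degenerate phase space this can be done with the spinors of the Lie algebra, and the character of any other admissible multiplet is divisible by theirs. In the broken phase any multiplet of spin $1/2$ fields is allowed, and for $SU(2)\times G_{\rm YM}$ the standard coupling is recovered for weak fields. In both cases the Euclidean Hamiltonian constraint is a finite, gauge invariant and anomaly-free operator, so the result of \cite{GOP} now holds with fermionic matter. At the classical level the coupling extends to regular pure connection models.

Two limitations of the bosonic theory remain. First, we have not provided reality conditions for Lorentzian signature. Second, (\ref{anomaly}) is a statement about diffeomorphism invariant states, and such statements are known to be a weak test of the constraint algebra \cite{LeMa}. A stronger form of closure has been obtained for Euclidean vacuum gravity \cite{Va}, and we have not attempted to extend it. The classical algebra (\ref{dirac}) is what such an extension would have to represent.

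\end{document}
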